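# Laplace expansions for the equations of secant varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a homogeneous ideal without linear forms in a polynomial ring of characteristic zero. We prove that its $(2k-1)$-th secant ideal is contained in the ordinary power $I^k$. The bound is independent of the number of variables and is optimal. More generally, we determine which containments of a secant ideal in a product of secant ideals hold for all ideals of a given initial degree. They are exactly those which hold for determinantal ideals by Laplace expansion. The proof also yields a vanishing theorem for maps of Tor and an Artin–Rees property for all syzygies.

## 1 Introduction

### 1.1 Background

Let $X$ be a nondegenerate projective variety over an algebraically closed field of characteristic zero, with ideal $I$. Its $r$-th secant variety is the closure of the union of the spans of $r$ points of $X$. The ideal $I^{\{r\}}$ of this variety is known explicitly only in few cases, so one looks for properties shared by all of its elements. General results of this kind are due to Simis and Ulrich [SU00], Catalano-Johnson [CJ01], Sturmfels and Sullivant [SS06], and Sidman and Sullivant [SiS09].

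In particular, $I^{\{r\}}$ is contained in the symbolic power $I^{(r)}$ ([CJ01], see also [Sul08]). For the variety of matrices of rank one we also know something about ordinary powers. There $I^{\{2k-1\}}$ is generated by minors of size $2k$, and Laplace expansion puts these into $I^k$. This suggests a question:

> Is there a number $r$, depending only on $k$, such that $I^{\{r\}}\subseteq I^k$ for every $X$? What is the smallest one?

The known comparison theorems do not answer it. By Ein–Lazarsfeld–Smith [ELS01] and Hochster–Huneke [HH02] we have $I^{(ck)}\subseteq I^k$, where $c$ is the codimension. Bocci and Harbourne [BH10] showed that such a bound for radical ideals must grow with the codimension. The resulting containment $I^{\{ck\}}\subseteq I^k$ is vacuous for $k\ge2$, because the $(c+1)$-th secant variety already fills the ambient space.

We show that the answer is $r=2k-1$.

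### 1.2 Results

Let $S=\Bbbk[x_1,\dots,x_n]$, where $\Bbbk$ is a field of characteristic zero, and let $\mathfrak m=(x_1,\dots,x_n)$. We write $I*J$ for the join of two ideals and $I^{\{r\}}$ for the join of $r$ copies of $I$. The definitions are recalled in Section 2. No ideal is assumed to be radical.

#### Products

**Theorem A** (Product theorem, Theorem 3.4). *Let $I_1,\dots,I_k\subseteq\mathfrak m$ be homogeneous ideals. If a polynomial and all its partial derivatives of order less than $k$ lie in $I_1*\dots*I_k$, then the polynomial lies in $I_1\cdots I_k$.*

#### Secant ideals

**Theorem B** (Laplace expansion, Theorem 4.1). *Fix $t\ge2$ and put $\delta(r)=r(t-1)+1$. For positive integers $r,r_1,\dots,r_k$, the containment*
$$I^{\{r\}}\subseteq I^{\{r_1\}}\cdots I^{\{r_k\}}$$
*holds for all $n$ and all homogeneous $I\subseteq\mathfrak m^t$ if and only if $\delta(r)\ge\delta(r_1)+\dots+\delta(r_k)$.*

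*In particular, $I^{\{2k-1\}}\subseteq I^k$ for every homogeneous $I\subseteq\mathfrak m^2$. The number $2k-1$ cannot be lowered, even for smooth projective varieties.*

#### Syzygies

**Theorem C** (Vanishing of maps of Tor, Corollary 5.2). *Let $I\subseteq\mathfrak m^2$ be homogeneous, let $a,b\ge1$, and let $M$ be any $S$-module annihilated by $I^{\{b\}}$. Then the natural map*
$$\operatorname{Tor}^S_p(S/I^{\{a+b+1\}},M)\longrightarrow\operatorname{Tor}^S_p(S/I^{\{a\}},M)$$
*is zero for every $p\ge1$.*

### 1.3 Credits and scope

The description of symbolic powers as joins is Sullivant's [Sul08]. The homotopy in Section 5 is the classical one from the Poincaré lemma. For $M=\Bbbk$, the use of derivatives to control Koszul cycles goes back to Herzog [Her92] and was applied to powers of ideals by Herzog and Huneke [HeH13]. The additional observation here is that the homotopy integrates along a secant line, so it is compatible with joins.

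I do not know of a place where the question above has been stated as a conjecture. Thus this paper gives a complete answer to a natural containment problem, but falls short of settling a named open problem. The proofs are elementary and do not depend on the cited containment theorems.

## 2 Preliminaries

**1.** We identify $S\otimes_\Bbbk S$ with $\Bbbk[y,z]$, where $y$ and $z$ are $n$-tuples of variables. For ideals $I,J\subseteq S$ we write $I(y)=I\otimes S$ and $J(z)=S\otimes J$. By linear algebra over $\Bbbk$,
$$I(y)\cap J(z)=I\otimes J=I(y)\,J(z).\tag{2.1}$$

**2.** The *join* of $I$ and $J$ is
$$I*J=\{f\in S: f(y+z)\in I(y)+J(z)\}.$$
It is the kernel of the homomorphism $S\to S/I\otimes S/J$ given by $x_i\mapsto x_i\otimes1+1\otimes x_i$.

The operation $*$ is commutative and preserves inclusions. It is associative, since both bracketings of $I*J*L$ give the kernel of $S\to S/I\otimes S/J\otimes S/L$. Its unit is $\mathfrak m$. Hence $I*J\subseteq I\cap J$ when $I,J\subseteq\mathfrak m$. A join of homogeneous ideals is homogeneous.

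**3.** The *$r$-th secant ideal* is $I^{\{r\}}=I*\dots*I$ with $r$ factors, and $I^{\{0\}}=\mathfrak m$. If $\Bbbk$ is algebraically closed and $I$ is the ideal of a projective variety, then $(S/I)^{\otimes r}$ is reduced. So $I^{\{r\}}$ is the ideal of the $r$-th secant variety.

**4.** For an ideal $K$ and $m\ge1$, the *differential power* is
$$K^{\langle m\rangle}=\{f\in S:\partial^\alpha f\in K\text{ for all }|\alpha|<m\}.$$
Taylor's formula $f(y+z)=\sum_\alpha(\partial^\alpha f)(y)\,z^\alpha/\alpha!$ gives
$$K^{\langle m\rangle}=K*\mathfrak m^m.\tag{2.2}$$
Taking $K=\mathfrak m^a$, we obtain
$$\mathfrak m^a*\mathfrak m^b=\mathfrak m^{a+b-1}\qquad(a,b\ge1).\tag{2.3}$$
For radical $K$, the Zariski–Nagata theorem identifies $K^{\langle m\rangle}$ with the symbolic power $K^{(m)}$. We need this only to interpret the results.

## 3 Products of ideals

We begin with the special case which explains the role of the characteristic.

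**Example 3.1** (Euler's formula). Suppose that $f$ is homogeneous of degree $d>0$ and that all $\partial_if$ lie in $I$. Then $f=\frac1d\sum_i x_i\partial_if$ lies in $\mathfrak mI$. This formula is obtained by integrating $df$ along the segment from the origin to $x$. We will let the starting point of the segment move on a second subscheme.

**Definition 3.2** (Affine join). For arbitrary ideals $I,J\subseteq S$, put
$$I\mathbin{\#}J=\bigl\{f\in S: f(sy+(1-s)z)\in\bigl(I(y)+J(z)\bigr)[s]\bigr\},$$
where $s$ is a new variable.

If $I$ and $J$ are homogeneous, the substitution $y\mapsto sy$, $z\mapsto(1-s)z$ maps $I(y)+J(z)$ into $(I(y)+J(z))[s]$. In that case,
$$I*J\subseteq I\mathbin{\#}J.\tag{3.1}$$

For polynomials in $s$ over a $\mathbb Q$-algebra, $\int_0^1(-)\,ds$ denotes the linear operation $s^j\mapsto\frac1{j+1}$.

**Proposition 3.3** (Two factors). *Let $I,J\subseteq S$ be arbitrary ideals. If $f\in I\cap J$ and $\partial_if\in I\mathbin{\#}J$ for all $i$, then $f\in IJ$.*

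*Proof.* Define
$$g_i=\int_0^1(\partial_if)\bigl(sy+(1-s)z\bigr)\,ds\ \in\ \Bbbk[y,z].$$
The chain rule gives
$$f(y)-f(z)=\sum_i(y_i-z_i)\,g_i.$$
By assumption, every coefficient of each integrand lies in $I(y)+J(z)$. So we can write $g_i=a_i+b_i$ with $a_i\in I(y)$ and $b_i\in J(z)$. Rearranging, we get
$$f(y)-\sum_i(y_i-z_i)\,a_i\;=\;f(z)+\sum_i(y_i-z_i)\,b_i.$$
The left side lies in $I(y)$ and the right side lies in $J(z)$. By (2.1), both lie in $I(y)J(z)$. Now substitute $y=z=x$. Both sides become $f$, and $I(y)J(z)$ is mapped into $IJ$. ∎

**Theorem 3.4** (Product theorem). *For homogeneous ideals $I_1,\dots,I_k\subseteq\mathfrak m$ we have*
$$(I_1*\dots*I_k)^{\langle k\rangle}\subseteq I_1\cdots I_k.$$

*Proof.* The case $k=1$ is trivial. For $k=2$, an element of $(I_1*I_2)^{\langle2\rangle}$ lies in $I_1*I_2\subseteq I_1\cap I_2$. Its first derivatives lie in $I_1\mathbin{\#}I_2$ by (3.1). So Proposition 3.3 applies.

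Let $k>2$ and put $L=(I_1*\dots*I_{k-1})^{\langle k-1\rangle}$. By (2.2), this is a homogeneous ideal contained in $\mathfrak m$. Since $\mathfrak m^k=\mathfrak m^{k-1}*\mathfrak m^2$, we have
$$(I_1*\dots*I_k)^{\langle k\rangle}=\bigl(I_1*\dots*I_{k-1}*\mathfrak m^{k-1}\bigr)*I_k*\mathfrak m^2=(L*I_k)^{\langle2\rangle}.$$
The last ideal is contained in $LI_k$ by the case of two factors. By induction, $L\subseteq I_1\cdots I_{k-1}$. ∎

**Remark 3.5.** The exponent $k$ is optimal: for $I_1=\dots=I_k=\mathfrak m$, both sides equal $\mathfrak m^k$, whereas $\mathfrak m^{\langle k-1\rangle}=\mathfrak m^{k-1}$. For a variety with ideal $I$, the theorem says that the $k$-th symbolic power of the $k$-th secant ideal is contained in $I^k$.

The theorem has a dual form for differential equations. For a homogeneous ideal $I$, let
$$\operatorname{Sol}(I)=\{u\in\Bbbk[\xi_1,\dots,\xi_n]: f(\partial)u=0\text{ for all }f\in I\}.$$

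**Corollary 3.6** (Solutions of product systems). *With $I_1,\dots,I_k$ as above, every element of $\operatorname{Sol}(I_1\cdots I_k)$ is a sum of products $q\,u_1\cdots u_k$, where $\deg q<k$ and $u_j\in\operatorname{Sol}(I_j)$.*

*Proof.* The pairing $\langle f,u\rangle=(f(\partial)u)(0)$ is perfect in each degree, and $\operatorname{Sol}(I)$ is the orthogonal complement of $I$. The Leibniz rule reads $\langle f,uv\rangle=\langle f(y+z),u\otimes v\rangle$. Hence $\operatorname{Sol}(I*J)$ is the span of $\operatorname{Sol}(I)\cdot\operatorname{Sol}(J)$. Moreover, $\operatorname{Sol}(\mathfrak m^k)$ consists of the polynomials of degree less than $k$. Take orthogonal complements in Theorem 3.4 and use (2.2). ∎

## 4 Secant ideals

**Theorem 4.1** (Laplace expansion). *Let $t\ge2$, put $\delta(r)=r(t-1)+1$, and let $r,r_1,\dots,r_k\ge1$. The following are equivalent:*

1. *$\delta(r)\ge\delta(r_1)+\dots+\delta(r_k)$.*
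2. *For all $n$ and all homogeneous ideals $I\subseteq\mathfrak m^t$, we have $I^{\{r\}}\subseteq I^{\{r_1\}}\cdots I^{\{r_k\}}$.*
3. *This containment holds for the ideal of $t\times t$ minors of a generic square matrix of size $\delta(r)+1$.*

*Proof.* For any ideal $I\subseteq\mathfrak m^t$ and any $e\ge0$, formula (2.3) gives
$$I^{\{e\}}\subseteq(\mathfrak m^t)^{\{e\}}=\mathfrak m^{\delta(e)}.\tag{4.1}$$

$1\Rightarrow2$. Put $e=r-\sum_jr_j$. The inequality in 1 says that $e(t-1)\ge k-1$. Thus $e\ge0$, and $I^{\{e\}}\subseteq\mathfrak m^k$ by (4.1). It follows that
$$I^{\{r\}}=I^{\{r_1\}}*\dots*I^{\{r_k\}}*I^{\{e\}}\subseteq\bigl(I^{\{r_1\}}*\dots*I^{\{r_k\}}\bigr)^{\langle k\rangle}.$$
Now apply Theorem 3.4.

$2\Rightarrow3$ is clear.

$3\Rightarrow1$. Let $I$ be the ideal in 3, and let $f$ be a minor of size $\delta(r)$. Evaluate $f$ on a sum $Y_1+\dots+Y_r$ of generic matrices and expand by multilinearity in the rows. In each resulting determinant, each of the $r(t-1)+1$ rows comes from one of the $Y_j$. So at least $t$ rows come from the same $Y_j$. Laplace expansion along these rows shows that the determinant lies in $I(Y_j)$.

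Hence $f\in I^{\{r\}}$, and $f$ is nonzero of degree $\delta(r)$. By (4.1), the product $I^{\{r_1\}}\cdots I^{\{r_k\}}$ is contained in $\mathfrak m^{\sum_j\delta(r_j)}$. The containment in 3 therefore forces the inequality in 1. ∎

**Corollary 4.2** (Ordinary powers). *If $I\subseteq\mathfrak m^t$ is homogeneous and $t\ge2$, then*
$$I^{\{r\}}\subseteq I^k\qquad\text{for all }r\ge\frac{kt-1}{t-1}.$$
*This bound is optimal for every $t$ and $k$. In particular, $I^{\{2k-1\}}\subseteq I^k$ whenever $I\subseteq\mathfrak m^2$.*

*Proof.* Take $r_1=\dots=r_k=1$ in Theorem 4.1. ∎

For $t=2$, the ideal in part 3 of the theorem defines a Segre variety, which is smooth. This completes the proof of Theorem B.

**Example 4.3** (Border rank). The ideal of rank one tensors in $V_1\otimes\dots\otimes V_d$ is generated by the $2\times2$ minors of the flattenings. Hence, over an algebraically closed field of characteristic zero, every polynomial vanishing on all tensors of border rank at most $r$ lies in the ideal generated by products of $\lceil r/2\rceil$ such minors. This holds for all $d$ and all dimensions of the $V_i$.

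**Example 4.4** (Infinitesimal neighbourhoods). Let $I\subseteq\mathfrak m^2$ be homogeneous. Let $A$ be a commutative $\Bbbk$-algebra with an ideal $\mathfrak a$ such that $\mathfrak a^k=0$. If a point of $A^n$ satisfies the equations of $I$ modulo $\mathfrak a$, then it satisfies those of $I^k$ exactly. By Corollary 4.2, it satisfies those of $I^{\{2k-1\}}$ exactly.

**Example 4.5** (Positive characteristic). Over a field of characteristic $p>0$, take the ideal $I=(x^p)$ in one variable. Since $(y_1+\dots+y_r)^p=\sum_jy_j^p$, we have $x^p\in I^{\{r\}}$ for every $r$. So no secant ideal is contained in $I^2$, and the assumption on the characteristic cannot be dropped.

## 5 Syzygies

Proposition 3.3 is a statement about $\operatorname{Tor}_1^S(S/I,S/J)=(I\cap J)/IJ$. We now extend it to all homological degrees.

**Theorem 5.1** (Vanishing of maps of Tor). *Let $K\subseteq I$ and $J$ be ideals of $S$ such that $\partial_if\in I\mathbin{\#}J$ for all $f\in K$ and all $i$. Let $M$ be an $S$-module with $JM=0$. Then the natural map*
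$$\operatorname{Tor}^S_p(S/K,M)\longrightarrow\operatorname{Tor}^S_p(S/I,M)$$
*is zero for all $p\ge1$.*

*Proof.* **Step 1: The complex.** Put
$$C_p=\Bbbk[y]\otimes_\Bbbk M\otimes_\Bbbk\Lambda^p(\Bbbk^n).$$
This is a $\Bbbk[y,z]$-module, where $z_i$ acts on $M$ as $x_i$. We regard it as an $S$-module through $x\mapsto y$, and as such it is free.

Let $e_1,\dots,e_n$ be the standard basis of $\Bbbk^n$, let $\iota_i$ be contraction with the $i$-th dual basis vector, and put $u_i=y_i-z_i$. Define
$$\kappa=\sum_iu_i\,\iota_i,\qquad d=\sum_i\frac{\partial}{\partial y_i}\;e_i\wedge(-).$$
Then $(C,\kappa)$ is a complex of $S$-modules. The relations $\iota_j(e_i\wedge\omega)+e_i\wedge\iota_j\omega=\delta_{ij}\omega$ give
$$\kappa d+d\kappa=p+\sum_iu_i\frac{\partial}{\partial y_i}\qquad\text{on }C_p.\tag{5.1}$$

**Step 2: The homotopy.** Since $\Bbbk[y,z]=\Bbbk[u,z]$, we may write $C_p=\Bbbk[u]\otimes M\otimes\Lambda^p(\Bbbk^n)$. Give weight $a+p$ to its part of degree $a$ in $u$. Both $\kappa$ and $d$ preserve weights, and the operator (5.1) is multiplication by the weight.

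Define $h=d/w$ in weight $w>0$, and $h=0$ in weight zero. Then $\kappa h+h\kappa$ is the identity in positive weights. In particular,
$$\kappa h+h\kappa=\mathrm{id}\qquad\text{on }C_p\text{ for }p\ge1.\tag{5.2}$$
Also $H_0(C)=C_0/(u)C_0=M$, with $y_i$ acting as $x_i$. So $C$ is a free resolution of $M$.

The substitution $y\mapsto sy+(1-s)z$ fixes $z$ and multiplies $u$ by $s$. Since $\int_0^1s^{p+a-1}\,ds=1/(p+a)$ for $a\ge1$, we obtain the formula
$$h(f\otimes m\otimes\omega)=\sum_i\left(\int_0^1s^p\,(\partial_if)\bigl(sy+(1-s)z\bigr)\,ds\right)\cdot\bigl(1\otimes m\otimes e_i\wedge\omega\bigr)\tag{5.3}$$
for $f\in S$, $m\in M$ and $\omega\in\Lambda^p(\Bbbk^n)$.

**Step 3: The homotopy maps $KC$ into $IC$.** The module $KC_p$ is spanned by the elements $f\otimes m\otimes\omega$ with $f\in K$. For such $f$, each integral in (5.3) lies in $I(y)+J(z)$ by assumption. The ideal $J(z)$ annihilates $C$, because $JM=0$. Hence $h(KC)\subseteq IC$.

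**Step 4: Conclusion.** Let $p\ge1$. A class in $\operatorname{Tor}_p^S(S/K,M)=H_p(C/KC)$ is represented by some $c\in C_p$ with $\kappa c\in KC$. By (5.2) and Step 3,
$$c=\kappa(hc)+h(\kappa c)\ \in\ \kappa(C_{p+1})+IC_p.$$
So the image of this class in $H_p(C/IC)=\operatorname{Tor}_p^S(S/I,M)$ is zero. ∎

**Corollary 5.2** (Artin–Rees for secant ideals). *Let $I\subseteq\mathfrak m^2$ be homogeneous, let $a,b\ge1$, and let $M$ be an $S$-module annihilated by $I^{\{b\}}$.*

1. *The map $\operatorname{Tor}_p^S(S/I^{\{a+b+1\}},M)\to\operatorname{Tor}_p^S(S/I^{\{a\}},M)$ is zero for all $p\ge1$.*
2. *Let $F_\bullet$ be any free resolution of $M$, and let $Z_p\subseteq F_{p-1}$ be the image of $F_p$. Then for all $p\ge1$,*
$$I^{\{a+b+1\}}F_{p-1}\cap Z_p\subseteq I^{\{a\}}Z_p.$$

*Proof.* Since $I\subseteq\mathfrak m^2$, we have
$$I^{\{a+b+1\}}\subseteq I^{\{a\}}*I^{\{b\}}*\mathfrak m^2=\bigl(I^{\{a\}}*I^{\{b\}}\bigr)^{\langle2\rangle}.$$
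By (3.1), Theorem 5.1 applies to the ideals $I^{\{a+b+1\}}\subseteq I^{\{a\}}$ and $I^{\{b\}}$. This proves 1.

Part 2 follows from the isomorphism $\operatorname{Tor}_p^S(S/L,M)\cong(LF_{p-1}\cap Z_p)/LZ_p$, which is natural in the ideal $L$. ∎

**Remark 5.3** (Open question). The ideal in Example 4.5 is not radical. I do not know whether a bound independent of the dimension holds for ideals of varieties in positive characteristic.
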